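\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=15.2cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ddc}{dd^c}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Wm}{\widetilde{\mathcal{W}}^-}
\newcommand{\Wp}{\mathcal{W}^+_M}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tchi}{\tilde{\chi}}

\title{\bf A short proof of quantitative stability for the complex Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the stability theorem of Do and Vu for potentials of low or high energy with prescribed singularities. The weighted estimate is obtained by averaging the unweighted Cauchy-Schwarz inequality over truncations of the potentials, and no auxiliary Monge-Amp\`ere equation is solved. The resulting bounds are linear, instead of quadratic, in the energy.
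\end{abstract}

\noindent
\textbf{\textit{Keywords:}} Monge-Amp\`ere equation, stability, weighted energy, non-pluripolar products.

\smallskip
\noindent
\textbf{\textit{Mathematics Subject Classification 2010:}} 32U15, 32Q15.

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$ with a K\"ahler form $\omega$, and fix a smooth closed real $(1,1)$-form $\theta$. We write $\theta_u:=\theta+\ddc u$ when $u$ is $\theta$-psh, and all products of currents are non-pluripolar products \cite{BEGZ}. Fix a $\theta$-psh function $\phi\le 0$ with $\varrho:=\int_X\theta_\phi^n>0$ (so the class of $\theta$ is big), and set
$$\E=\E(X,\theta,\phi):=\Big\{u \ \theta\text{-psh}:\ u\le\phi,\ \int_X\theta_u^n=\varrho\Big\}.$$
One calls $\phi$ a \emph{model} potential, and writes $\phi=P_\theta[\phi]$, if every $\theta$-psh function $\psi\le0$ with $\psi\le\phi+O(1)$ satisfies $\psi\le\phi$. The stability problem for the Monge-Amp\`ere equation asks how close two elements of $\E$ must be when their Monge-Amp\`ere measures are close. This paper gives a short proof of the answer found by Do and Vu \cite{DV}.

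A \emph{weight} is a continuous non-decreasing function $\chi:\R_{\le0}\to\R_{\le0}$ vanishing at $0$ and nowhere else. The convex weights form the class $\Wm$. For $M\ge1$, the concave weights with $|t\chi'(t)|\le M|\chi(t)|$ form the class $\Wp$. For $u\le v$ in $\E$, put
$$E^0_{\chi}(u):=\varrho^{-1}\int_X-\chi(u-\phi)\,\theta_u^n,\qquad
I^0_\chi(u,v):=\varrho^{-1}\int_X-\chi(u-v)\,(\theta_u^n-\theta_v^n).$$
The second quantity is well defined and nonnegative when $E^0_\chi(u)$ and $E^0_\chi(v)$ are finite (see Section \ref{sec-preli}). The theorem to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.2]{DV}}]\label{th-main}
Consider weights $\tchi\le\chi$ in $\Wm\cup\Wp$. When $\chi\in\Wm$, assume also that $\chi(t)/\tchi(t)\to0$ as $t\to-\infty$. Suppose that $u_1,u_2,\psi_1,\psi_2\in\E$ and $B\ge1$ satisfy
$$u_1\le u_2,\qquad E^0_{\tchi}(u_j)+E^0_{\tchi}(\psi_j)\le B\quad(j=1,2).$$
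Then
\begin{equation}\label{main1}
\int_X-\chi(u_1-u_2)\,(\theta_{\psi_1}^n-\theta_{\psi_2}^n)\le C\varrho B^2f^{\circ n}\big(I^0_\chi(u_1,u_2)\big).
\end{equation}
If in addition $\phi=P_\theta[\phi]$ and $\sup_Xu_1=\sup_Xu_2$, then
\begin{equation}\label{main2}
\int_X-\chi(u_1-u_2)\,(\theta_{\psi_1}^n+\theta_{\psi_2}^n)\le\varrho\,g\big(I^0_\chi(u_1,u_2)\big).
\end{equation}
Here $f,g:\R_{\ge0}\to\R_{\ge0}$ are continuous, increasing and vanish at $0$, and $f^{\circ n}$ is the $n$-th iterate of $f$. The constant $C$ depends only on $n,M,\tchi(-1)$, the function $f$ only on $\chi,\tchi$, and the function $g$ only on $n,M,X,\omega,\theta,\chi,\tchi,B$.
\end{theorem}

As shown in \cite{DV}, estimates of this kind yield quantitative forms of the uniqueness theorem, of the domination principle and of the comparison of capacities. We deduce Theorem \ref{th-main} from Theorems \ref{th-A} and \ref{th-B} below, which give formulas for $f$ and $g$ and have $B$ in place of $B^2$.

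For $\chi(t)=t$, such estimates go back to B{\l}ocki \cite{Blocki}; see also \cite{BBEGZ,GZ12}. His method is to exchange the factors of a Monge-Amp\`ere product one at a time, at the cost of one Cauchy-Schwarz inequality for each factor. For general weights, the only earlier proof we know is that of \cite{DV}. It smooths the weight, reduces to potentials with the singularity type of $\phi$, and runs the induction on gradient integrals weighted by $\chi'$. Controlling the factor $\chi'$ is the main difficulty there. For (\ref{main2}), it then solves a Monge-Amp\`ere equation with prescribed singularities and proves, by the capacity method, an $L^\infty$-estimate which is uniform in $\phi$.

Two observations make these steps unnecessary. First, the Cauchy-Schwarz inequality, written in additive form and applied to truncated potentials, gives the estimate needed for one exchange when the weight is $\min\{x,t\}$ or $(x-s)_+$, where $x=u_2-u_1$. \emph{This estimate is linear in the weight}, and every $-\chi(-x)$ is a superposition of functions of one of these two kinds. So no derivative of $\chi$, no gradient current and no convergence theorem for Monge-Amp\`ere measures appears in the argument. Second, the test potential needed for (\ref{main2}) can be written down as an envelope, whose lower bound holds by construction.

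We keep several ideas from earlier work. The exchange of factors is B{\l}ocki's. From \cite{DV} we take the comparison of $u_2-u_1$ with a small multiple of the distance to $\phi$, the quantity $q$ in (\ref{def-f}) for convex $\chi$, and the plan of deducing (\ref{main2}) from (\ref{main1}) with a measure carried by the set where $u_1$ is almost maximal. Energy bounds through the comparison principle are standard \cite{GZ07,BEGZ}. Our envelope is a variant of one used in \cite[Section 2]{Lu}, following \cite{DDL18}, to show that capacities detect pluripolar sets. Using envelopes in place of capacity estimates is in the spirit of \cite{GL}.

Section \ref{sec-preli} lists the standard facts that we quote and treats weights and energies. Section \ref{sec-stab} proves Theorem \ref{th-main}, using no result of \cite{DV}. In Section \ref{sec-appli} we check that the more explicit estimates of \cite{DV} follow as well.

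\section{Preliminaries}\label{sec-preli}

\subsection{Non-pluripolar products and integration by parts}\label{subsec-ibp}

Non-pluripolar products are symmetric, multilinear, and put no mass on pluripolar sets \cite[Section 1]{BEGZ}. We therefore ignore the set where one of the potentials at hand equals $-\infty$. Given $w_2,\dots,w_n\in\E$, we write
\begin{equation}\label{def-mu}
\mu_a:=\varrho^{-1}\,\theta_a\wedge\theta_{w_2}\wedge\dots\wedge\theta_{w_n}
\end{equation}
for every $\theta$-psh function $a$. The proof of (\ref{main1}) rests on three known facts.

\begin{itemize}
\item[(P1)] \emph{Locality} \cite[Proposition 1.4]{BEGZ}. If $a,b$ are $\theta$-psh, then $\mu_{\max\{a,b\}}=\mu_a$ on $\{a>b\}$.

\item[(P2)] \emph{Masses} \cite[Theorem 1.1 and Section 3]{DDL18}. The set $\E$ is convex, and it contains every $\theta$-psh function lying between an element of $\E$ and $\phi$. For $a\in\E$, the measure $\mu_a$ has mass $1$.

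\item[(P3)] \emph{Integration by parts} (\cite{Xia}, \cite[Theorem 1.2]{Lu}). If $u,v,a,b\in\E$ and $v-u$, $b-a$ are bounded, then
$\int_X(v-u)(\mu_a-\mu_b)=\int_X(b-a)(\mu_u-\mu_v)$.
\end{itemize}
For (\ref{main2}) we need two more.
\begin{itemize}
\item[(P4)] \emph{Envelopes} \cite[Theorem 2.7]{DDL25}. Let $H$ be a quasi-continuous function having a $\theta$-psh minorant, and let $\psi=P_\theta(H)$ be the upper semicontinuous regularization of the supremum of these minorants. Then $\theta_\psi^n$ has no mass on $\{\psi<H\}$.

\item[(P5)] \emph{Uniform integrability} (\cite{Tian}, \cite[Chapter 8]{GZbook}). There is a constant $C_0\ge1$, depending only on $(X,\omega)$, such that $\int_Xe^{(\sup_Xw-w)/C_0}\,\omega^n\le C_0$ for every $\omega$-psh function $w$.
\end{itemize}

Let $a,b\in\E$ and $s\in\R$. Up to an additive constant, $\max\{a,b-s\}$ lies in $\E$. So (P1) and (P2) give $\mu_a\{b-a<s\}+\mu_b\{b-a>s\}\le1$, that is, $\mu_b\{b-a>s\}\le\mu_a\{b-a\ge s\}$. Replacing $s$ by $s+\delta$ and letting $\delta\searrow0$, we get the usual comparison principle
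\begin{equation}\label{comparison}
\mu_b\{b-a>s\}\le\mu_a\{b-a>s\}.
\end{equation}

Suppose now that $u,v,a,b$ are as in (P3). Integrating (\ref{comparison}) in $s$ shows that $\int_X(b-a)(\mu_a-\mu_b)\ge0$. For $\epsilon>0$, apply this to the pairs $\big(\frac{u+\epsilon a}{1+\epsilon},\frac{v+\epsilon b}{1+\epsilon}\big)$ and $\big(\frac{u+\epsilon b}{1+\epsilon},\frac{v+\epsilon a}{1+\epsilon}\big)$, and expand using (P3). This gives the Cauchy-Schwarz inequality
\begin{equation}\label{CS}
2\Big|\int_X(v-u)(\mu_a-\mu_b)\Big|\le\frac1\epsilon\int_X(v-u)(\mu_u-\mu_v)+\epsilon\int_X(b-a)(\mu_a-\mu_b).
\end{equation}

\subsection{Facts on weights and energies}\label{subsec-weights}

From now on, $\tchi\le\chi$ are weights in $\Wm\cup\Wp$. We change signs and put
$$F(x):=-\chi(-x),\qquad\tF(x):=-\tchi(-x)\qquad(x\ge0).$$
Thus $F\le\tF$, and $F$ is concave if $\chi\in\Wm$ and convex if $\chi\in\Wp$. By concavity of $\tF$, or by integrating $(\log\tF)'(x)\le M/x$, we have
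\begin{equation}\label{doubling}
\tF(\lambda x)\le\lambda^M\tF(x)\qquad(\lambda\ge1).
\end{equation}
We shall use the classical representations
\begin{equation}\label{repr}
F(x)=\int_{(0,\infty]}\min\{x,t\}\,d\sigma(t)\quad(F\text{ concave}),\qquad
F(x)=\int_{[0,\infty)}(x-s)_+\,d\sigma(s)\quad(F\text{ convex}).
\end{equation}
Here $\sigma$ is the positive measure for which the right derivative of $F$ at $x$ equals $\sigma((x,\infty])$ in the first case and $\sigma([0,x])$ in the second.

For $0<\epsilon\le1$, let $F_\epsilon(x):=F(\epsilon x)$ if $F$ is concave, and $F_\epsilon(x):=\epsilon F(x)$ if $F$ is convex. Define
\begin{equation}\label{def-f}
q(\epsilon):=\sup_{x\ge1}\frac{F_\epsilon(x)}{\tF(x)}\le1,\qquad
f(x):=\inf_{0<\epsilon\le1}\Big(\frac x\epsilon+q(\epsilon)\Big)\quad(x\ge0).
\end{equation}
The function $f$ is an infimum of nonnegative affine functions with slopes at least $1$. So it is concave, upper semicontinuous and strictly increasing, hence continuous on $\R_{\ge0}$, and
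\begin{equation}\label{prop-f}
x\le f(x),\qquad f(\lambda x)\le\lambda f(x)\quad(\lambda\ge1).
\end{equation}
Under the hypotheses of Theorem \ref{th-main} we have $f(0)=0$. Indeed, $q(\epsilon)\le\epsilon$ if $F$ is convex. If $F$ is concave and $F/\tF\to0$ at infinity, then
$$q(\epsilon)\le\frac{F(\epsilon^{1/2})}{\tF(1)}+\sup_{x\ge\epsilon^{-1/2}}\frac{F(x)}{\tF(x)}\longrightarrow0\qquad\text{as }\epsilon\to0.$$

The energy bounds enter only through the next lemma. With $\epsilon=1$, it also shows that the integrals in Theorem \ref{th-main} are finite.

\begin{lemma}\label{le-energy}
Assume that $E^0_{\tchi}\le B$ for each of $u_1,u_2,\psi_1,\psi_2\in\E$. Put
$$S:=\{u_1,u_2,\psi_1,\psi_2,\phi\},\qquad D:=\max_{a\in S}(\phi-a),\qquad K:=\tF(1)+4\cdot5^n10^MB.$$
Then for all $w_1,\dots,w_n\in S$ and $0<\epsilon\le1$,
$$\varrho^{-1}\int_XF_\epsilon(2D)\,\theta_{w_1}\wedge\dots\wedge\theta_{w_n}\le Kq(\epsilon).$$
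\end{lemma}

\begin{proof}
Let $w:=(u_1+u_2+\psi_1+\psi_2+\phi)/5\in\E$, so that $\phi-w\le4D/5$. Below, $a$ runs over $u_1,u_2,\psi_1,\psi_2$. At each point some $a$ has $\phi-a=D$, and then $w-a\ge D/5$. Using (\ref{comparison}) once in each of the $n$ factors, and then $w\le\phi$, we get for $s\ge0$
$$\theta_w^n\{D>5s\}\le\sum_a\theta_w^n\{w-a>s\}\le\sum_a\theta_a^n\{w-a>s\}\le\sum_a\theta_a^n\{\phi-a>s\}.$$
Integrate against $d\big(\tF(10s)\big)$ and apply (\ref{doubling}):
$$\int_X\tF(2D)\,\theta_w^n\le\sum_a\int_X\tF\big(10(\phi-a)\big)\,\theta_a^n\le4\cdot10^MB\varrho.$$
The measure $\theta_{w_1}\wedge\dots\wedge\theta_{w_n}$ has mass $\varrho$ and is at most $5^n\theta_w^n$ by multilinearity. Since $F_\epsilon\le q(\epsilon)\big(\tF(1)+\tF\big)$ on $\R_{\ge0}$, the lemma follows.
\end{proof}

\section{Stability for potentials of finite weighted energy}\label{sec-stab}

\subsection{Main results}

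In the next two theorems, $\tchi\le\chi$ are arbitrary weights in $\Wm\cup\Wp$, and $f$ is given by (\ref{def-f}).

\begin{theorem}\label{th-A}
Let $B\ge1$. Assume that $E^0_{\tchi}\le B$ for each of $u_1,u_2,\psi_1,\psi_2\in\E$, and that $u_1\le u_2$. Then
$$\Big|\int_XF(u_2-u_1)\,(\theta_{\psi_1}^n-\theta_{\psi_2}^n)\Big|\le C_1\varrho\,\big(B+\tF(1)\big)\,f^{\circ n}\big(I^0_\chi(u_1,u_2)\big),$$
where $C_1$ depends only on $n$ and $M$.
\end{theorem}

\begin{theorem}\label{th-B}
Let $A,B\ge1$, and suppose that $\phi=P_\theta[\phi]$ and $\theta\le A\omega$. Assume that $E^0_{\tchi}\le B$ for each of $u_1,u_2,\psi\in\E$, and that $u_1\le u_2$. Put $d:=\sup_Xu_2-\sup_Xu_1$. Then for every $0<t\le1$,
$$\varrho^{-1}\int_XF(u_2-u_1)\,\theta_\psi^n\le F(d+t)+C_2\Big(B+\tF\big(A\log\tfrac{eA}t\big)\Big)f^{\circ n}\big(I^0_\chi(u_1,u_2)\big),$$
where $C_2\ge1$ depends only on $n,M,X$ and $\omega$.
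\end{theorem}

\begin{proof}[Proof of Theorem \ref{th-main}]
We saw in Subsection \ref{subsec-weights} that $f$ has the required properties. Since $B+\tF(1)\le(1-\tchi(-1))B$, Theorem \ref{th-A} gives (\ref{main1}), even with $B$ in place of $B^2$. Next, fix $A\ge1$ with $\theta\le A\omega$. Theorem \ref{th-B}, applied with $d=0$ to $\psi_1$ and to $\psi_2$, gives (\ref{main2}) with $g:=G\circ f^{\circ n}$, where
$$G(y):=2\inf_{0<t\le1}\Big[F(t)+C_2\Big(B+\tF\big(A\log\tfrac{eA}t\big)\Big)y\Big].$$
The function $G$ is continuous and strictly increasing for the same reason as $f$, and $G(0)=2\inf_tF(t)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th-A}}

We begin with the exchange of one factor. In the next two statements, we fix $w_2,\dots,w_n\in\E$ and use the notation (\ref{def-mu}). We also fix $u\le v$ and $a\le b$ in $\E$, a number $0<\epsilon\le1$, and put
$$h:=v-u,\qquad k:=b-a.$$
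These functions need not be bounded.

\begin{lemma}\label{le-trunc}
For every $0<t<\infty$,
$$\Big|\int_X\min\{h,t\}\,(\mu_a-\mu_b)\Big|\le\frac1\epsilon\int_X\min\{h,t\}\,(\mu_u-\mu_v)+2\int_X\min\{\epsilon k,t\}\,\mu_a.$$
The same holds for $t=\infty$ if $h$ is integrable with respect to $\mu_u+\mu_v+\mu_a+\mu_b$.
\end{lemma}

\begin{proof}
The functions $u':=\max\{u,v-t\}$ and $a':=\max\{a,b-t/\epsilon\}$ belong to $\E$, and
$$v-u'=\min\{h,t\},\qquad\epsilon(b-a')=\min\{\epsilon k,t\}.$$
By (P1), the probability measures $\mu_{u'}$ and $\mu_u$ agree on $\{h<t\}$. Hence they give the same mass to $\{h\ge t\}$, where $\min\{h,t\}$ is constant. The same reasoning applies to $\mu_{a'}$, $\mu_a$ and $\epsilon k$. Therefore
$$\int_X\min\{h,t\}\,\mu_{u'}=\int_X\min\{h,t\}\,\mu_u,\qquad
\int_X\min\{\epsilon k,t\}\,\mu_{a'}=\int_X\min\{\epsilon k,t\}\,\mu_a=:R.$$
So (\ref{CS}), applied to $u',v,a',b$, implies
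$$\Big|\int_X\min\{h,t\}\,(\mu_{a'}-\mu_b)\Big|\le\frac1\epsilon\int_X\min\{h,t\}\,(\mu_u-\mu_v)+R.$$
As $\mu_a$ and $\mu_{a'}$ agree outside $\{\epsilon k\ge t\}$ and give this set the same mass, we also have
$$\Big|\int_X\min\{h,t\}\,(\mu_a-\mu_{a'})\Big|\le t\,\mu_a\{\epsilon k\ge t\}\le R.$$
Adding the last two inequalities gives the claim. The case $t=\infty$ follows by monotone convergence.
\end{proof}

\begin{proposition}\label{pro-key}
Assume that $h\le2k$ and that $F(h)$ is integrable with respect to $\mu_u+\mu_v+\mu_a+\mu_b$. Then
$$\Big|\int_XF(h)\,(\mu_a-\mu_b)\Big|\le\frac1\epsilon\int_XF(h)\,(\mu_u-\mu_v)+2\int_XF_\epsilon(2k)\,\mu_a.$$
\end{proposition}

\begin{proof}
Let $\sigma$ be as in (\ref{repr}). If $F$ is concave, integrate Lemma \ref{le-trunc} against $d\sigma(t)$, and use Fubini's theorem and $F(\epsilon k)\le F_\epsilon(2k)$. The value $t=\infty$ matters only when $\sigma(\{\infty\})>0$, and then $h\le F(h)/\sigma(\{\infty\})$ is integrable.

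If $F$ is convex, then $h\le1+F(h)/F(1)$ is integrable. For $s\ge0$, consider the elements $v_s:=\max\{u,v-s\}$ and $b_s:=\max\{a,b-s/2\}$ of $\E$. They satisfy
$$v_s-u=(h-s)_+,\qquad0\le b_s-a\le(2k-s)_+.$$
On $\{h>s\}$ we have $k>s/2$, so $\mu_{v_s}=\mu_v$ and $\mu_{b_s}=\mu_b$ there by (P1). Thus Lemma \ref{le-trunc}, applied with $t=\infty$ to $u,v_s,a,b_s$, gives
$$\Big|\int_X(h-s)_+\,(\mu_a-\mu_b)\Big|\le\frac1\epsilon\int_X(h-s)_+\,(\mu_u-\mu_v)+2\epsilon\int_X(2k-s)_+\,\mu_a.$$
It remains to integrate against $d\sigma(s)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th-A}]
Let $S,D,K$ be as in Lemma \ref{le-energy}, and put $h:=u_2-u_1\le D$. By that lemma, the symmetric function
$$\Lambda(w_1,\dots,w_n):=\frac1{K\varrho}\int_XF(h)\,\theta_{w_1}\wedge\dots\wedge\theta_{w_n}$$
takes values in $[0,1]$ on $S^n$. For $\mathbf w=(w_2,\dots,w_n)\in S^{n-1}$, (\ref{comparison}) shows that
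\begin{equation}\label{def-J}
J(\mathbf w):=\Lambda(u_1,\mathbf w)-\Lambda(u_2,\mathbf w)=\frac1K\int_0^\infty(\mu_{u_1}-\mu_{u_2})\{h>s\}\,dF(s)\ge0.
\end{equation}

Let $\psi\in S$. We apply Proposition \ref{pro-key} to $u=u_1$, $v=u_2$, $a=(u_1+\psi)/2$ and $b=\phi$, for which $h\le\phi-u_1\le2k\le2D$ and $\mu_a=(\mu_{u_1}+\mu_\psi)/2$. Together with Lemma \ref{le-energy}, it gives
$$\Big|\tfrac12\Lambda(u_1,\mathbf w)+\tfrac12\Lambda(\psi,\mathbf w)-\Lambda(\phi,\mathbf w)\Big|\le\frac{J(\mathbf w)}\epsilon+2q(\epsilon).$$
The infimum of the right-hand side over $\epsilon$ is at most $2f(J(\mathbf w))$. Comparing with the same inequality for $\psi=u_1$, we obtain
\begin{equation}\label{exchange}
\big|\Lambda(\psi,\mathbf w)-\Lambda(u_1,\mathbf w)\big|\le8f\big(J(\mathbf w)\big).
\end{equation}

For $0\le j\le n$, let $S_j\subset S^n$ consist of the tuples with at most $j$ entries outside $\{u_1,u_2\}$, and put $\delta_j:=\max_{S_j}\Lambda-\min_{S_j}\Lambda$. By (\ref{def-J}) and $K\ge1$,
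$$\delta_0=\Lambda(u_1,\dots,u_1)-\Lambda(u_2,\dots,u_2)=K^{-1}I^0_\chi(u_1,u_2)\le I^0_\chi(u_1,u_2).$$
After reordering, any tuple in $S_{j+1}$ has the form $(\psi,\mathbf w)$ with $(u_1,\mathbf w)$ and $(u_2,\mathbf w)$ in $S_j$, so that $J(\mathbf w)\le\delta_j$. By (\ref{exchange}), each value of $\Lambda$ on $S_{j+1}$ is then within $8f(\delta_j)$ of a value on $S_j$. Hence $\delta_{j+1}\le\delta_j+16f(\delta_j)\le17f(\delta_j)$, and (\ref{prop-f}) yields
\begin{equation}\label{delta}
\delta_j\le17^jf^{\circ j}\big(I^0_\chi(u_1,u_2)\big)\qquad(0\le j\le n).
\end{equation}
The left-hand side in Theorem \ref{th-A} is at most $K\varrho\,\delta_n$, so we can take $C_1=4\cdot85^n10^M$.
\end{proof}

\subsection{Proof of Theorem \ref{th-B}}

We need a potential of controlled energy whose Monge-Amp\`ere measure lives where $u_1$ is almost maximal.

\begin{lemma}\label{le-test}
Suppose that $\phi=P_\theta[\phi]$ and $\theta\le A\omega$ with $A\ge1$. Let $u$ be a $\theta$-psh function with $\sup_Xu=0$, and let $0<t\le1$. Then there is $\varphi\in\E$ such that $\theta_\varphi^n$ is carried by $\{u\ge-t\}$ and
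$$\phi-L\le\varphi\le\phi,\qquad L:=C_3A\log\tfrac{eA}t,$$
where $C_3\ge1$ depends only on $(X,\omega)$.
\end{lemma}

\begin{proof}
With $C_3$ to be chosen below, put
$$H:=\min\big\{\phi,\,-L(1+u/t)\big\},\qquad\varphi:=P_\theta(H).$$
The function $H$ is quasi-continuous because $\phi$ and $u$ are. From $\phi\le0$ and $u\le0$ we get $\phi-L\le H\le\phi$. Hence $\phi-L\le\varphi\le\phi$ and $\varphi\in\E$.

We claim that $\sup_X\varphi<0$. Fix finitely many charts onto the ball of radius $3$ in $\mathbb C^n$, in which $\omega$ has smooth potentials, and whose unit balls cover $X$. Pick $x_0$ with $u(x_0)=0$ and a chart whose unit ball contains $x_0$. For $0<r\le1$, let $m$ be the normalized Lebesgue measure on the ball of center $x_0$ and radius $r$ in this chart. After enlarging the constant $C_0=C_0(X,\omega)$ of (P5), we have
$$m\le C_0r^{-2n}\omega^n,\qquad\int u\,dm\ge-C_0Ar,$$
the latter by the submean inequality for the $A\omega$-psh function $u$. Take $r:=t/(2C_0A)$. Since $\varphi\le-L(1+u/t)$ almost everywhere, we get $\int\varphi\,dm\le-L/2$. On the other hand, Jensen's inequality and (P5) for $\varphi/A$ give
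$$\sup_X\varphi-\int\varphi\,dm\le C_0A\log\big(C_0^2r^{-2n}\big)\le L/4,$$
provided that $C_3$ is large enough in terms of $n$ and $C_0$. This proves the claim.

As $\phi$ is a model potential, $\varphi-\sup_X\varphi\le\phi$. So $\varphi<\phi$ outside a pluripolar set. By (P4), $\varphi\ge H$ holds $\theta_\varphi^n$-almost everywhere. Consequently, $\theta_\varphi^n$-almost everywhere we have $0>\varphi\ge-L(1+u/t)$, and hence $u\ge-t$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th-B}]
Let $\varphi$ be given by Lemma \ref{le-test} for $u:=u_1-\sup_Xu_1$. On $\{u\ge-t\}$ we have $u_2-u_1\le d+t$, so
$$\varrho^{-1}\int_XF(u_2-u_1)\,\theta_\varphi^n\le F(d+t).$$
Moreover $E^0_{\tchi}(\varphi)\le\tF(L)$. Now apply Theorem \ref{th-A} to $u_1,u_2,\psi,\varphi$, with $B+\tF(L)$ in place of $B$. Since $\tF(1)\le\tF(L)\le C_3^M\tF\big(A\log\frac{eA}t\big)$ by (\ref{doubling}), the theorem follows.
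\end{proof}

\section{Applications}\label{sec-appli}

This section is not needed for Theorem \ref{th-main}. We write $I:=I^0_\chi(u_1,u_2)$.

\subsection{The explicit estimates of Do and Vu}

The applications in \cite{DV} use a specific continuous modulus $Q$. It equals $1$ on $[1,\infty)$. On $(0,1)$ it equals $x^{1/2}$ if $\chi\in\Wp$, and $(q(x)/q(1))^{1/2}$ if $\chi\in\Wm$. We claim that
$$f\le2Q\quad\text{on }[0,1].$$
For $0<x\le1$, take $\epsilon:=x/Q(x)$ in (\ref{def-f}). If $\chi\in\Wp$, then $q(\epsilon)\le\epsilon=Q(x)$. If $\chi\in\Wm$, then $q(y)$ is non-decreasing and $q(y)/y$ is non-increasing, by concavity of $F$. Thus $x^{1/2}\le Q(x)\le1$, so $x\le\epsilon\le1$ and
$$q(\epsilon)\le\frac\epsilon x\,q(x)=q(1)Q(x)\le Q(x).$$
This proves the claim, and (\ref{prop-f}) then gives $f^{\circ j}\le2^jQ^{\circ j}$ on $[0,1]$.

Hence Theorems \ref{th-A} and \ref{th-B} hold with $Q$ in place of $f$ and larger constants; for $I>1$ this is immediate from Lemma \ref{le-energy}. The first statement contains \cite[Theorem 3.1]{DV}. In the second, put $\lambda:=Q^{\circ n}(I)$ and take $t=\lambda^m$ with $m>0$ (let $t\to0$ if $\lambda=0$). By (\ref{doubling}) we get, for $0<\gamma<1$,
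$$\varrho^{-1}\int_XF(u_2-u_1)\,\theta_\psi^n\le F(d+\lambda^m)+CA^{(1-\gamma)/m}\big(B+\tF(A)\big)\lambda^\gamma,$$
where $C$ depends only on $n,M,X,\omega,m,\gamma$. This contains \cite[Theorem 3.2]{DV} for $u_1\le u_2$.

The modulus $f$ can be smaller than $Q$. For $F(x)=\tF(x)=x^p$ with $0<p<1$, one has $f(x)\le2x^{p/(p+1)}$ on $[0,1]$, whereas $Q(x)=x^{p/2}$.

\subsection{The gradient estimate}

In the proof of Theorem \ref{th-A} we have $J(\psi_1,\dots,\psi_1)\le\delta_{n-1}$. So (\ref{delta}) gives
$$\int_X-\chi(u_1-u_2)\,(\theta_{u_1}-\theta_{u_2})\wedge\theta_{\psi_1}^{n-1}\le17^{n-1}K\varrho\,f^{\circ(n-1)}(I).$$
Suppose that $\chi$ is of class $C^1$ and $u_1-u_2$ is bounded. Then the integration by parts formula recalled in \cite[Theorem 2.2]{DV}, applied to smooth approximations of $\chi$, turns the left-hand side into
$$\int_X\chi'(u_1-u_2)\,d(u_1-u_2)\wedge d^c(u_1-u_2)\wedge\theta_{\psi_1}^{n-1}.$$
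We thus recover \cite[Theorem 1.3]{DV}, the key step of the original proof, as a by-product.

\end{document}
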